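# A three-quarters law for best-response dynamics in Tullock contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best-response dynamics in Tullock contests is known to converge when all agents have the same cost function, and it can cycle otherwise. We find the sharp threshold for uniformly random order of play, in terms of the largest equilibrium winning probability $\bar p$. For any number of agents and arbitrary heterogeneous convex costs, the dynamics converges almost surely and geometrically from every starting point if $\bar p\le 3/4$. A generic nondegeneracy condition is assumed when $\bar p>1/2$. For every $\bar p>3/4$ there is a contest in which the dynamics almost surely fails to converge. For $\bar p\le1/2$ we also prove a convergence time of the optimal order $n\log n$.

## 1. Introduction

### Model

There are $n\ge2$ agents with outputs $x_i\ge0$. Put $s=\sum_jx_j$ and $y_i=s-x_i$. Agent $i$ receives $x_i/s-c_i(x_i)$. Each $c_i$ is convex, strictly increasing, continuously differentiable on $[0,\infty)$ and twice differentiable on $(0,\infty)$.

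Such a game has a unique pure Nash equilibrium [7]. **We choose the unit of output so that total equilibrium output is 1.** The equilibrium $p=(p_i)$ is then also the vector of winning probabilities, or *shares*. Write $\bar p=\max_ip_i$ and $a_i=1-p_i>0$. The equilibrium conditions are
$$c_i'(p_i)=a_i\ \text{ if }p_i>0,\qquad c_i'(0)\ge1\ \text{ if }p_i=0. \tag{1}$$

Agent $i$ is *active* if $p_i>0$. The contest is *nondegenerate* if $c_i'(0)>1$ for every inactive agent. This excludes only the case of an agent exactly on the margin of entering.

For $y>0$, agent $i$ has a unique best response $B_i(y)$, which is continuous in $y$. No best response to $0$ exists. As in [4, 5], we fix a small positive action for this case; any $B_i(0)\in(0,\max(p_i,1/4)]$ is allowed.

At each step of the *best-response dynamics* $x(t)$, an independent uniformly random agent $i$ replaces $x_i$ by $B_i(y_i)$.

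### Previous results

For **identical linear costs**, Ewerhart [3] found a best-response potential. Ghosh and Goldberg [5] used it to prove convergence to an $\varepsilon$-equilibrium in $O(n\log(n/\varepsilon))$ steps.

For **identical convex costs**, Ghosh [4] proved a bound of $O(n^2\log n\,\log(n/\varepsilon))$. Both bounds have an additional doubly logarithmic term for the initial state.

For **heterogeneous costs**, [4, 5] give cycles. For two agents with linear costs, Puu [6] showed that local stability is lost at cost ratio $3+2\sqrt2$. Convergence is left open in [4, 5] even for *almost* identical agents. Ghosh also asks whether his $\tilde O(n^2)$ can be improved to $\tilde O(n)$.

The global convergence results I know of for heterogeneous agents change the dynamics or the game:

- Elkind, Ghosh and Goldberg [2] treat continuous-time, small-step and averaged best responses.
- Dindoš and Mezzetti [1] treat randomly sampled better responses, when the best-response slopes share a sign near equilibrium.
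- Ben Mazziane et al. [8] treat utilities that are logarithmic in the share.

### New results

**Theorem 1 (convergence).** Suppose that $\bar p\le1/2$, or that $\bar p\le3/4$ and the contest is nondegenerate. Then from every initial profile, almost surely,
$$\limsup_{t\to\infty}\frac1t\ln\|x(t)-p\|<-\frac{3-4\bar p}{20n}.$$
In particular, convergence is geometric even at $\bar p=3/4$.

**Theorem 2 (sharpness).** For every $\bar p\in(3/4,1)$ there is a contest with largest share $\bar p$, all agents active, and linear or quadratic costs, such that $\Pr[x(t)\to p]=0$ from Lebesgue-almost every initial profile.

**Theorem 3 (time).** Let $\bar p\le1/2$ and $x(0)\in[0,1/2]^n$. The latter condition holds automatically once every agent has moved. For $\varepsilon,\gamma\in(0,1/4]$, let $\tau_\gamma$ be the first time at which $s<\gamma$. Let $T$ be the last time $t<\tau_\gamma$ with $\|x(t)-p\|_1>\varepsilon$, or $0$ if there is none. Then
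$$\mathbb E\,T=O\big(n\log(n/\varepsilon)+n\log\log(1/\gamma)\big),$$
with an absolute implied constant. If $\gamma\le\min_i\min(p_i,y_i(0))$, then $\tau_\gamma=\infty$.

The order $n\log n$ is optimal. If $n\ge5$ identical agents start at $1/2$, all of them must move, which takes about $n\ln n$ steps.

The condition $\bar p\le 3/4$ holds **whenever each agent $i$ has some rival $j$ with $c_j'\le3c_i'$ pointwise**. Indeed, if $p_i>3/4$, then (1) gives
$$c_j'(p_i)\ge c_j'(p_j)\ge1-p_j\ge p_i>3a_i=3c_i'(p_i).$$
So in nondegenerate contests, "almost identical" may be taken to mean "marginal costs within a factor of three".

Section 7 shows that no positive threshold exists for adversarial order of play.

## 2. The effect of one move

Put $z=x-p$, $\sigma=s-1$ and $d_i=y_i-a_i=\sigma-z_i$. A prime on a state variable denotes its value after a move.

For a function $G$ of the state, let $\mathcal LG$ be the sum over $i$ of the change in $G$ when $i$ moves. The expected one-step change is $\mathcal LG/n$.

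Define $\ell_i(y)=\sqrt{y/a_i}-y$. With $u=\sqrt{y/a_i}$ we have
$$\ell_i(y)=u(1-a_iu),\qquad \ell_i(y)-p_i=m(u)(y-a_i),\qquad m(u)=\frac1{a_i(1+u)}-1. \tag{2}$$
Note that $m(u)>0$ if and only if $a_iu<p_i$. Also,
$$\ell_i(y)>p_iu>p_iy/a_i\qquad\text{if }p_i>0\text{ and }0<y<a_i. \tag{3}$$

**Lemma 1.** For $y>0$, $B_i(y)$ lies between $p_i$ and $\ell_i(y)$. Consequently $B_i\le1/(4a_i)$.

*Proof.* The function $\varphi(x)=y/(x+y)^2$ decreases on $x>-y$ and equals $a_i$ at $\ell_i(y)$. Let $x=B_i(y)$.

If $x>p_i$, then $\varphi(x)=c_i'(x)\ge a_i$, so $x\le\ell_i(y)$. If $x<p_i$, then $\varphi(x)\le c_i'(x)\le a_i$, so $x\ge\ell_i(y)$.

Finally, $p_i$, $\ell_i$ and $B_i(0)$ are all at most $1/(4a_i)$. ∎

Let $w_i=(-z_i)_+$, $W=\sum w_i$ and $V=\sum(z_i)_+$. We use Ghosh's function $f=\max(V,W)$ from [4]. A subscript $-i$ omits agent $i$ from a sum.

Define the *undershoot* of agent $i$ by $\eta_i=(p_i-\ell_i(y_i))_+$ if $d_i<0$, and $\eta_i=0$ otherwise.

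**Lemma 2.** Suppose that $p_i\le1/2$ and that $i$ moves.

(a) If $d_i\ge0$, then $-d_i/2\le z_i'\le0$. If $d_i<0$, then $-\eta_i\le z_i'\le|d_i|/2$.

(b) We have $\eta_i\le|d_i|$, $\ \eta_i\le\frac12(1-2y_i)_+^2$, and $p_i-\eta_i\ge\min(p_i,\sqrt{y_i/2})$.

(c) We have $f'\le\max(V_{-i},W_{-i})+\eta_i$.

*Proof.* (a) In (2), $m(u)\le0$ for $u\ge1$, and $m(u)\ge-1/2$ for $u\le1/a_i$. For $u>1/a_i$ we have $d_i>1/a_i-a_i\ge2p_i$, so $z_i'\ge-p_i\ge-d_i/2$. Now apply Lemma 1. The case $y_i=0$ follows from the choice of $B_i(0)$.

(b) Assume $\eta_i>0$. The first bound holds because $m(u)\le1$.

Since $a_iu<p_i$, we have $y_i<1/2$ and $\ell_i(y_i)\ge a_iu\ge\sqrt{y_i/2}$. This gives the third bound.

For fixed $y<1/2$, the expression $q-\sqrt{y/(1-q)}+y$ increases in $q\in[0,1/2]$. Hence $\eta_i\le\frac12(1-\sqrt{2y_i})^2\le\frac12(1-2y_i)^2$.

(c) Note that $d_i=V_{-i}-W_{-i}$. If $d_i\ge0$, then (a) gives $V'=V_{-i}$ and $W'\le V_{-i}$. Otherwise it gives $V'\le W_{-i}$ and $W'\le W_{-i}+\eta_i$. ∎

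## 3. Contests with no majority agent

In this section $\bar p\le1/2$ and $x\in[0,1/2]^n$. By Lemma 1, this box is invariant and is entered once every agent has moved.

Let $D=(1-s)_+$ be the shortfall in total output. We show that a quadratic function contracts in expectation up to an error proportional to $D$, and then that the cumulative shortfall is small.

### 3.1 Total undershoot

If $s\ge1$, then every $y_i\ge1/2$, so every $\eta_i=0$.

Suppose $s<1$, and put
$$R=D-\sum\eta_i=\sum(p_i-\eta_i)-s.$$
Label the agents so that $x_1$ is the largest output. Put $y=\min(y_1,s/2)$ and $v=s-y=\max(x_1,s/2)$. Then $y\le v\le1/2$, $y_1\ge y$, and $y_j\ge v$ for $j\ne1$.

We have $\min(\alpha,\beta)\ge2\alpha\beta$ for $\alpha,\beta\in[0,1/2]$. So Lemma 2(b) gives
$$R\ge2p_1\sqrt{y/2}+2(1-p_1)\sqrt{v/2}-s\ge r(y)+r(v)\ge0,\qquad r(t):=\sqrt{t/2}-t. \tag{4}$$
Thus $\sum\eta_i\le D$.

If $D\le1/4$, then every $y_i\ge1/2-D\ge1/4$. By Lemma 2(b), each $\eta_i\le2D^2$, and $\eta_i>0$ forces $p_i>1/\sqrt8>1/3$. So at most two of the $\eta_i$ are positive. In all cases, therefore,
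$$\sum\eta_i\le4D^2. \tag{5}$$

### 3.2 Quadratic drift

**Lemma 3.** The function $F=\sum z_i^2+\sigma^2/3$ satisfies $\mathcal LF\le(-\frac23+28D)F$.

*Proof.* When $i$ moves, $\sigma'=d_i+z_i'$. By Lemma 2,
$$z_i'^2+\tfrac13\sigma'^2=\tfrac13d_i^2+\tfrac43z_i'(z_i'+d_i/2)\le\tfrac13d_i^2+2\eta_i|d_i|.$$
Since $\sum_i(d_i^2-\sigma^2)=\sum z_i^2-2\sigma^2$, we obtain
$$\mathcal LF\le-\tfrac23\sum z_i^2-\tfrac23\sigma^2+2\sum\eta_i|d_i|.$$
Now $|d_i|\le2\sqrt F$ and $D\le\sqrt{3F}$. By (5), the last term is at most $16\sqrt3\,DF\le28DF$. ∎

*Remark.* The discounted-sum dynamics of [4] has $z_i'=-\beta d_i$, where $\beta\in[0,B]$ is adversarial and $B<1$. With $\lambda=B/(2-B)$ we have $\beta^2+\lambda(1-\beta)^2\le\lambda$. The same computation shows that $\sum z_i^2+\lambda\sigma^2$ contracts in expectation by the factor $1-(1-\lambda)/n$ per step. This gives the $\tilde O(n)$ bound asked for in [4].

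### 3.3 Cumulative shortfall

**Lemma 4.** $\mathbb E\sum_{t<\tau_\gamma}D(t)=O(n\log\log(1/\gamma))$. Moreover, $\sum_{t\ge0}D(t)<\infty$ almost surely.

*Proof.* **Times with $s\ge1/8$.** Let $g=1-e^{-f}\in[0,1]$. If $s\ge1$, no move increases $g$, by Lemma 2(c).

If $s<1$, then $f=W=V+D\le1$, and Lemma 2(c) reads
$$f'-f\le\delta_i:=\eta_i-\min(w_i,D). \tag{6}$$
Here $|\delta_i|\le1/2$. Also $\sum\delta_i\le-R$, because $\sum\min(w_i,D)\ge\min(W,D)=D$. Using $1-e^{-\delta}\le\delta-\delta^2/4$ for $|\delta|\le1/2$, we get
$$\mathcal Lg\le-e^{-1}\Big(R+\tfrac14\sum\delta_i^2\Big).$$

If $7/8\le s<1$, then $R\ge D/2$ by (5).

Let $1/8\le s\le7/8$. The concave function $r$ is at least $0.03$ on $[0.01,7/16]$. So (4) gives $R\ge0.03$ unless $y=y_1<0.01$ and $v=x_1>7/16$. In that remaining case $s<0.51$, and there are two possibilities.

- If $p_1\le1/4$, the first inequality in (4) gives $R\ge\frac32\sqrt{7/32}-0.51>0.03$.
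- If $p_1>1/4$, then $\delta_1\ge\eta_1-w_1\ge\min(p_1,x_1)-\ell_1(y_1)\ge\frac14-\sqrt{0.02}>0.1$.

Hence $\mathcal Lg\le-cD\,\mathbf 1\{s\ge1/8\}$ everywhere, for an absolute $c>0$. Summing over time,
$$\mathbb E\sum_tD(t)\mathbf 1\{s(t)\ge1/8\}=O(n). \tag{7}$$

**The number of dips.** A *dip* begins when $s\le1/8$ and no dip is in progress. It ends when next $s\ge1/4$.

Let $\tilde s$ be $s$ clipped to $[1/8,1/4]$. Before each dip after the first, $\tilde s$ falls by $1/8$. A move by $i$ lowers $s$ by at most $x_i\le1/2$. So $\tilde s$ can fall only from states with $1/8<s<3/4$, and then by at most $1/n$ in expectation. By (7), the expected number of visits to such states is $O(n)$. So the expected number of dips is $O(1)$.

**The length of a dip.** During a dip every $d_i<0$, so the mover plays $x_i'\ge\min(p_i,\sqrt{y_i/2})$. Put
$$\mu=\min_j\sum_{i\ne j}\min(x_i,p_i).$$
Then $\mu\le\min_jy_j<1/4$. The mover plays either at least $p_i$ or at least $\sqrt{\mu/2}\ge\mu$. So $\mu$ does not decrease during a dip.

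Divide the dip into *epochs*. An epoch ends once the agents who have moved in it have total share at least $3/4$. By Markov's inequality, it lasts more than $t$ steps with probability at most $4(1-1/n)^t$. Its mean length is therefore at most $4n$.

Since every $p_j\le1/2$, a completed epoch raises $\mu$ to at least $\min(1/4,\sqrt{\mu/2})$.

Suppose $s\ge\gamma$ throughout the first epoch. Each mover has $x_i'\ge\min(p_i,y_i)$ and $x_i'+y_i\ge\gamma$, so $x_i'\ge\min(p_i,\gamma/2)$. The first epoch thus ends with $\mu\ge\gamma/2$. The dip then ends within $\lceil\log_2\log_2(1/\gamma)\rceil$ further epochs. Together with (7) and the bound on the number of dips, this proves the first claim.

Finally, $s(t)>0$ for $t\ge1$, so the same argument shows that every dip is almost surely finite. This proves the second claim. ∎

### 3.4 Proof of Theorem 3, and of Theorem 1 for $\bar p\le1/2$

By Lemma 3,
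$$M_t=F(t)\exp\Big(\frac{2t}{3n}-\frac{28}n\sum_{u<t}D(u)\Big)$$
is a nonnegative supermartingale, and $M_0\le n^2$. So $M^*=\sup_tM_t$ satisfies $\Pr[M^*\ge\lambda n^2]\le1/\lambda$.

Together with Lemma 4, this gives $\limsup t^{-1}\ln\|z(t)\|\le-1/(3n)$ almost surely. That proves Theorem 1 for $\bar p\le1/2$.

Since $\|z\|_1^2\le nF$, we also have
$$T\le\tfrac32n\ln_+(nM^*/\varepsilon^2)+42\sum_{t<\tau_\gamma}D(t).$$
Taking expectations gives the bound in Theorem 3.

Finally, suppose that all $p_j$ and all $y_j$ are at least $\gamma$, and that $i$ moves. Then $y_i$ is unchanged. If $d_i\ge0$, then $s'\ge1$, so every $y_j'\ge1/2$. If $d_i<0$, then $y_j'\ge x_i'\ge\min(p_i,\sqrt{\gamma/2})\ge\gamma$ for $j\ne i$. By induction, $\tau_\gamma=\infty$. ∎

## 4. A majority agent: reaching the equilibrium

In Sections 4 and 5, $p_1=\bar p\in(1/2,3/4]$ and $a=a_1\in[1/4,1/2)$. We call agent 1 the *leader* and the others *followers*. Lemma 2 applies to followers, and so does (6) when $s<1$.

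As in [1], we first show that the dynamics comes arbitrarily close to equilibrium and then argue locally.

Write $Y=y_1$ and define
$$\psi(x_1)=\big|\sqrt{1-x_1}-\sqrt a\big|.$$
This function strictly decreases on $[0,p_1]$ and strictly increases on $[p_1,1]$.

The constant $3/4$ enters through the identity
$$1-\ell_1(Y)=\Big(\sqrt Y-\frac1{2\sqrt a}\Big)^2+\Big(1-\frac1{4a}\Big).$$
The last term is nonnegative exactly when $p_1\le3/4$. In that case $\sqrt{1-\ell_1(Y)}$ is a 1-Lipschitz function of $\sqrt Y$, and it equals $\sqrt a$ at $Y=a$. By Lemma 1,
$$\psi(B_1(Y))\le\psi(\ell_1(Y))\le|\sqrt Y-\sqrt a|\qquad(Y>0). \tag{8}$$
Taking $Y=1/(4a)$ gives $\psi(1/(4a))\le1-\sqrt a=\psi(0)$. Hence $\psi\le\psi(0)$ on $[0,1/(4a)]$.

Call a move by $i$ *proper* if $y_i>0$.

**Lemma 5.** Let $x_1\le1/(4a)$, $x_j\le1/2$ for $j\ne1$, and $x\notin\{0,p\}$. Then either a proper leader move strictly decreases $\psi$, or a proper follower move strictly decreases $(f,\|z\|_1)$ in lexicographic order.

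*Proof.* If $s\ge1$, every follower has $y_j\ge1/2$ and $\eta_j=0$.

*Case $s=1$.* Some follower has $z_j\ne0$, and $d_j=-z_j$. By Lemma 2, her move does not increase $f$ and gives $|z_j'|\le|z_j|/2$.

*Case $s>1$.* Here $V>W$. If some follower has $z_j>0$, her move decreases $f$, by Lemma 2(c). Otherwise $0\le1-x_1<Y\le a$, and the leader's move decreases $\psi$, by (8).

*Case $s<1$, and some active follower has $x_j\le p_js$.* Then $w_j>0$ and $y_j\ge a_js>0$. If $\eta_j=0$, her move decreases $f$, by (6).

If $\eta_j>0$, then $d_j=w_j-D<0$. By (6) and (3),
$$f'-f\le\eta_j-w_j=x_j-\ell_j(y_j)<x_j-p_js\le0.$$

*Case $s<1$, and every active follower has $x_j>p_js$.* Then $Y>as>0$ and $x_1<p_1s$. If $Y\ge a$, then $a\le Y<1-x_1$, and the leader's move decreases $\psi$, by (8).

If $Y<a$, then (2) and (3) give $x_1<\ell_1(Y)\le p_1$. So $x_1<x_1'\le p_1$, and again $\psi$ decreases. ∎

**Proposition 6.** Almost surely, $p$ is a limit point of $x(t)$.

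*Proof.* Let $\Omega$ be the set of limit points. Almost surely every agent moves infinitely often. Then $\Omega$ is nonempty and compact, and its points satisfy the bounds in Lemma 5.

Points of $\Omega$ also satisfy $Y\le1+a<1/a$. To see this, take a time by which everyone has moved. Consider the last previous move in which a follower $j$ played more than $p_j$. If there is none, then $Y\le a$. Otherwise, Lemma 2(a) gives $s\le1$ just after that move, and the followers who moved later contribute at most $a$.

Almost surely, $\Omega$ is closed under proper moves. Indeed, by the conditional Borel–Cantelli lemma, if a rational ball is visited infinitely often, then each agent is selected at infinitely many of those visits. Closure follows because $B_i$ is continuous on $(0,\infty)$.

Next, $\Omega\ne\{0\}$. For all small $y$ we have $B_i(y)>2y$, since the marginal benefit at $2y$ is $1/(9y)$ and $B_i(0)>0$. If $x(t)\to0$, then eventually each new mover would play more than twice the previous mover's output, which is impossible.

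It follows that $\Omega$ has a point with $x_1>0$. Indeed, at a nonzero point with $x_1=0$, the leader's move is proper and gives $x_1'\ge\min(p_1,\ell_1(Y))>0$.

Suppose $p\notin\Omega$. Take a nonempty slice $\Omega\cap\{x_1=c\}$ with $c>0$, and minimize $(f,\|z\|_1)$ lexicographically on it. At the minimizer, Lemma 5 must supply a leader move. So $\min_\Omega\psi<\psi(c)\le\psi(0)$.

A lexicographic minimizer of $(\psi,f,\|z\|_1)$ on $\Omega$ is therefore neither $0$ nor $p$. This contradicts Lemma 5. ∎

## 5. A majority agent: local stability

By nondegeneracy, inactive agents respond with $0$ near $p$. We first restrict attention to active agents.

Implicit differentiation gives
$$m_i:=B_i'(a_i)=\frac{2p_i-1}{2a_i+c_i''(p_i)}. \tag{9}$$
So $m_1=b>0$, and each follower has $m_j=-\beta_j$ with $0<\beta_j<1/2$.

Put $\rho=(3-4\bar p)/20\in[0,1/20)$. Then $b\le1-(3-4\bar p)/(2a)\le1-2\rho$.

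A *linearized* move by $i$ adds $\Delta_i(z)=m_i\sigma-(1+m_i)z_i$ to $z_i$. Let $\mathcal L_0$ be the operator $\mathcal L$ for these moves.

**Proposition 7.** There is a positive definite quadratic form $G$ such that $\mathcal L_0G+2\rho G$ is negative definite.

*Proof.* Write $h=z_1$ and $Z=\sum_{j\ne1}z_j$. A dot denotes differentiation along the mean flow $\dot z=\Delta(z)$, so $\dot h=bZ-h$. Every quadratic form $G$ satisfies
$$\mathcal L_0G=\dot G+\sum_iG(\mathbf e_i)\Delta_i^2, \tag{10}$$
where the $\mathbf e_i$ are the coordinate vectors.

**Step 1: the mean flow.** Let $S_F=\sum_{j\ne1}z_j^2/\beta_j$ and $S=S_F+h^2/b$. Direct differentiation, using $\beta_j\le1/2$, gives
$$\dot S_F\le-2\sigma Z-S_F,\qquad \dot S\le-S-h^2/b. \tag{11}$$
So $z(t)=O(e^{-t/2})$. For a quadratic form $\phi$ we may therefore define $\langle\phi\rangle=\int_0^\infty e^{2\rho t}\phi(z(t))\,dt$. Note that $\langle\dot\phi+2\rho\phi\rangle=-\phi(z(0))$.

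Define the quadratic form $\Gamma(z(0))=\langle\dot h^2\rangle$. It satisfies $\dot\Gamma+2\rho\Gamma=-\Delta_1^2$. In view of (10), we need to bound $\Gamma(\mathbf e_i)$.

**Step 2: the flow from $\mathbf e_1$.** For this flow put $J=\langle\sigma^2\rangle>0$. Since $S_F(0)=0$ and $S(0)=1/b$, integrating (11) gives $\langle\sigma Z\rangle\le0$ and $\langle h^2\rangle\le1/(2-2\rho)$. As $h=\sigma-Z$,
$$J+\langle Z^2\rangle\le\langle h^2\rangle\le10/19.$$
Integrating $(\dot h+h)^2=b^2Z^2$ and using $b^2\le1-2\rho$ now gives
$$\Gamma(\mathbf e_1)=1+b^2\langle Z^2\rangle-(1-2\rho)\langle h^2\rangle\le1-(1-2\rho)J. \tag{12}$$

**Step 3: the flow from $\mathbf e_j$, $j\ne1$.** Take Laplace transforms with variable $\zeta$. For any initial state,
$$\hat z_i=\frac{m_i\hat\sigma+z_i(0)}{\zeta+1+m_i},\qquad
\Big(1-\sum_i\frac{m_i}{\zeta+1+m_i}\Big)\hat\sigma=\sum_i\frac{z_i(0)}{\zeta+1+m_i}.$$
Let a superscript $(i)$ indicate the flow from $\mathbf e_i$. Comparing two such flows gives
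$$\zeta\,\hat h^{(j)}=\frac{b\,\zeta}{\zeta+1-\beta_j}\,\hat\sigma^{(1)}.$$
The left side is the transform of $\dot h^{(j)}$. The identity holds for $\operatorname{Re}\zeta>-1/2$ by analyticity. On the line $\operatorname{Re}\zeta=-\rho$ we have $|\zeta|\le|\zeta+1-\beta_j|$. By Plancherel's theorem,
$$\Gamma(\mathbf e_j)\le b^2J. \tag{13}$$

Put $E_1=\Delta_1^2$ and $E_2=b\sum_{j\ne1}\Delta_j^2/\beta_j$. Since $b\beta_j\le1/2$, equations (10), (12) and (13) give
$$(\mathcal L_0+2\rho)\Gamma\le-(1-2\rho)JE_1+\tfrac12JE_2. \tag{14}$$

**Step 4: an indefinite correction.** To cancel the $E_2$ term, let
$$P=b\sum_i z_i\Delta_i/m_i=b\Big(\sigma^2-\sum_i(1+1/m_i)z_i^2\Big).$$
Then $\partial_iP=2b\Delta_i/m_i$ and $P(\mathbf e_i)=-b/m_i$. So
$$\dot P=2(E_1-E_2),\qquad\mathcal L_0P=E_1-E_2.$$

Apply Cauchy–Schwarz to $S\le-\dot S=-2\sum z_i\Delta_i/|m_i|$. This gives $bS\le4(E_1+E_2)$, so $E_1+E_2$ is positive definite. A second application gives $|P|\le2(E_1+E_2)$.

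Set $G=\Gamma+\frac23JP$. By (14) and $\rho\le1/20$,
$$\begin{aligned}(\mathcal L_0+2\rho)G&\le-J\Big[1-2\rho-\tfrac23(1+4\rho)\Big]E_1-J\Big[\tfrac23(1-4\rho)-\tfrac12\Big]E_2\\&\le-\tfrac J{30}(E_1+E_2).\end{aligned}$$

It remains to show that $G$ is positive definite. We have
$$\dot G+2\rho G\le-E_1+\tfrac23J\big[(2+4\rho)E_1-(2-4\rho)E_2\big].$$
The right side is negative definite because $J\le10/19$. Hence $G=-\langle\dot G+2\rho G\rangle$ is positive definite. ∎

**Completion of the proof of Theorem 1.** True moves differ from linearized moves by $o(\|z\|)$. So there are $\nu,r_0>0$ with the following property: when the inactive agents are at $0$ and $G\le r_0$, they stay at $0$, and $\mathcal LG\le-(2\rho+\nu)G$.

Thus $e^{(2\rho+\nu)t/n}G(z(t))$, stopped when $G>r_0$, is a nonnegative supermartingale. Starting from $G\le r_0/2$, it is never stopped with probability at least $1/2$. It is almost surely bounded, so in that case the event $\mathcal E$ asserted in Theorem 1 occurs.

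From any profile close enough to $p$, the next moves reset all inactive agents to $0$ with probability at least $n^{-n}$. By Proposition 6, almost surely
$$\Pr[\mathcal E\mid x(0),\dots,x(t)]\ge n^{-n}/2$$
for infinitely many $t$. By Lévy's zero–one law, $\Pr[\mathcal E]=1$. ∎

## 6. Sharpness: proof of Theorem 2

Fix $\bar p\in(3/4,1)$. The leader has cost $(1-\bar p)x$. Her slope (9) is $b=(2\bar p-1)/(2-2\bar p)>1$.

There are $k$ followers, each with $p_j=(1-\bar p)/k$. We will choose a large constant $K$ and then take $k$ large. Put $\beta=K/k$ and
$$c_j(x)=(a_j-\chi p_j)x+\chi x^2/2,\qquad \chi=(1-2p_j)/\beta-2a_j.$$
For large $k$, these costs are increasing and convex, (1) holds, and each follower has slope $-\beta$.

Instability in mean square would not be enough, because rare orders of play can bring the state very close to $p$. We instead show that $\ln\|z\|$ has positive drift.

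Steps 1–5 concern the linearized process. Constants $c,C>0$ may depend on $\bar p$ and $K$, but not on $k$.

**Step 1: one round.** Generate the order of play by independent rate-one Poisson clocks. A *round* runs from just after one leader move to just after the next. Its duration $\tau$ is exponential with mean 1.

Keep the notation $h,Z$, and put $Q=\sum_{j\ne1}z_j^2$ and $N^2=h^2+Z^2+Q$. At the start of a round, $h=bZ$.

During a round, $h$ is fixed and $\Delta_j=-\beta\sigma-(1-\beta)z_j$. Let $\kappa=K+1-\beta$, and let $\mathcal L_F$ be the generator of the followers' moves. For $\beta\le1/2$, direct computation gives
$$\sum_j\Delta_j=-Kh-\kappa Z,\qquad Q/8-K\beta\sigma^2\le\sum_j\Delta_j^2\le2Q+2K\beta\sigma^2,$$
$$-Q\le\mathcal L_FQ\le-Q/2+2K\beta\sigma^2.$$
As in Lemma 3,
$$\mathcal L_F(Q+\sigma^2/3)\le-\tfrac23Q-\tfrac23\sigma Z\le-\tfrac23(Q+\sigma^2/3)+h^2/3.$$

From now on, $h,Q,N$ denote values at the start of a round, and primes denote values at its end. The last inequality gives $\mathbb E\sigma(t)^2\le CN^2$ throughout the round. Solving the linear equation for $Z$ gives
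$$h'=Ah+\xi,\qquad A=e^{-\kappa\tau}-\frac{bK}\kappa(1-e^{-\kappa\tau}),$$
where
$$\mathbb E[\xi\mid\tau]=0,\qquad \mathbb E[\xi^2\mid\tau]=b^2\int_0^\tau e^{-2\kappa(\tau-t)}\,\mathbb E\sum_j\Delta_j(t)^2\,dt.$$
The bounds above imply
$$\mathbb E[Q'\mid\tau]\le e^{-\tau/2}Q+C\beta N^2,\qquad \mathbb E[\xi^2\mid\tau]\le C(e^{-\tau/2}Q+\beta N^2). \tag{15}$$
For $1\le\tau\le2$ we also have
$$\mathbb E[\xi^2\mid\tau]\ge cQ-C\beta N^2,\qquad \mathbb E[N'^4\mid\tau]\le CN^4. \tag{16}$$
The first bound follows from $\mathbb EQ(t)\ge e^{-t}Q$. For the second, a move by $j$ changes $N^2$ by $2(Z+z_j)\Delta_j+2\Delta_j^2$. At every state, these changes have sum at most $CN^2$ and sum of squares at most $CN^4$. So $\mathcal L_FN^4\le CN^4$, and Gronwall's inequality applies. The closing leader move multiplies $N$ by at most $C$.

We now choose $K$. Fix $u_0>0$ and $b_1$ with $1<b_1<b-(1+b)u_0$, and let $U=e^{-\kappa\tau}$. For large $K$, we have $|A|\ge b_1$ whenever $U\le u_0$, and this includes all $\tau\ge1$. On $[u_0,1]$, the density of $U$ is at most $1/(Ku_0)$. Also $\int_0^1|A|^{-1/2}\,dU\le4$. We can therefore fix $K$ so that, for all large $k$,
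$$\mathbb E|A|^{-1/2}\le\theta_0:=b_1^{-1/2}+\frac4{Ku_0}<1,\qquad |A|\ge1\text{ for }\tau\ge1. \tag{17}$$

**Step 2: growth persists once it starts.** Let $X=Q/h^2$, with $X=\infty$ if $h=0$. Fix $\omega>0$ and $\theta$ with $\theta_0(1-\omega)^{-1/2}<\theta<1$. Call a round *good* if $|\xi|\le\omega|Ah|$.

We have $N^2\le2h^2+Q$. By (15) and Chebyshev's inequality,
$$\Pr[\text{not good}\mid\tau]\le\min\{1,\,C(X+\beta)/A^2\}\le C(X+\beta)^{1/4}|A|^{-1/2}.$$
In a good round, $|h'|\ge(1-\omega)|Ah|$. So for large $k$, (15), (17) and Jensen's inequality give
$$\mathbb E[X'^{1/4};\text{good}]\le\theta X^{1/4}+C\beta^{1/4},\qquad \mathbb E[\,|h'/h|^{-1/2};\text{good}]\le\theta.$$

Let $\mathcal G_m$ be the event that $m$ successive rounds are good, and index values by rounds. Iterating,
$$\begin{gathered}\mathbb E[X_m^{1/4};\mathcal G_m]\le\theta^mX_0^{1/4}+C\beta^{1/4},\qquad \Pr[\mathcal G_m^c]\le C(X_0^{1/4}+m\beta^{1/4}),\\ \mathbb E[\,|h_m/h_0|^{-1/2};\mathcal G_m]\le\theta^m.\end{gathered} \tag{18}$$

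**Step 3: growth can start from any state.** Fix $\varepsilon>0$. We claim that for large $k$, from any nonzero state at the start of a round, $X\le\varepsilon$ holds two rounds later with probability at least $c(\varepsilon)>0$.

Condition the first round on $\tau\in[1,2]$. By (16) and (17), $\mathbb Eh'^2\ge cN^2$ and $\mathbb EN'^4\le CN^4$. The Paley–Zygmund and Markov inequalities give $|h'|\ge cN'>0$ with probability at least $c$.

On this event, condition the second round on $\tau\ge t_0$, where $t_0=t_0(\varepsilon)$ is large. By (15) and Markov's inequality, with probability at least $1/2$ this round has $|\xi|\le|h'|/2$ and ends with $Q''\le\varepsilon h'^2/4$. Since $|A|\ge1$, we then have $|h''|\ge|h'|/2$ and $X''\le\varepsilon$. This proves the claim.

Let $L=\lceil\ln^2k\rceil$. Combine the claim, for a small fixed $\varepsilon$, with the first two bounds in (18). It follows that any block of $L+2$ rounds from a nonzero state ends with $X\le k^{-1/2}$ with probability at least $c$.

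**Step 4: losses are limited.** After $i$ moves, $z$ lies in the hyperplane $H_i=\{z_i=m_i\sum_{l\ne i}z_l\}$. Since $|m_i|\ge1/k$, every $z\in H_i$ satisfies $|z_j|\le2k\max_{l\ne j}|z_l|$ for $j\ne i$.

So from a nonzero state in $\bigcup_iH_i$, one move lowers $\ln\|z\|_\infty$ by at most $\ln(2k)$. It raises it by at most $\ln(bk)$.

At each step, designate one agent whose $|z_i|$ is largest. The norm can fall only when this agent moves. She is no more likely to be selected than the leader, so the number of falls in a round is dominated by a geometric variable of mean 2. Hence the total decrease of $\ln\|z\|_\infty$ over $m$ rounds has root mean square at most $Cm\ln k$.

**Step 5: positive drift.** Start from any nonzero $z(0)\in\bigcup_iH_i$ and wait for a leader move. Run up to $L$ blocks from Step 3, stopping at the first that ends with $X\le k^{-1/2}$. If there is such a block, run $M=\lfloor k^{1/8}\rfloor$ more rounds. Let $t_*$ be the total number of moves. It is a stopping time.

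Some block succeeds with probability $1-o(1)$, and at its end $\|z\|_\infty=|h|$. By (18), the last $M$ rounds multiply $|h|$ by at least $\theta^{-M}$, except with probability $O(k^{-1/8})$. Step 4 and Cauchy–Schwarz give
$$\mathbb E\ln\frac{\|z(t_*)\|_\infty}{\|z(0)\|_\infty}\ge(1-o(1))M\ln\frac1\theta-CL^2\ln k-Ck^{-1/16}M\ln k.$$
Fix $k$ so large that the right side is at least 3.

The increments of $\ln\|z\|_\infty$ are bounded, and $t_*$ spans a bounded number of rounds. So we may truncate $t_*$ at a deterministic number of moves, independent of $z(0)$, and keep the expectation at least 2.

**Step 6: the true dynamics.** At every time $t\ge1$, the last mover $i$ satisfies $x_i=B_i(y_i)$. Near $p$, the vector $z$ is therefore within $o(\|z\|)$ of a point of $H_i$.

Over a bounded number of moves, the true trajectory differs by $o(\|z\|)$ from the linear trajectory started at that point. By Step 4, the norm of the linear trajectory stays comparable to $\|z\|$.

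So there is a neighborhood $\mathcal U$ of $p$ with the following property. From any $x(t)\in\mathcal U\setminus\{p\}$ with $t\ge1$, there is a bounded stopping time over which $\ln\|z\|_\infty$ has a bounded increment of conditional mean at least 1.

Concatenate these stopping times. By the strong law for bounded martingale differences, a trajectory that stays in $\mathcal U\setminus\{p\}$ from some time on almost surely has $\ln\|z\|_\infty\to+\infty$, which is impossible. So almost surely, convergence requires hitting $p$ exactly.

It remains to rule this out. Assume that $x(0)$ differs from $p$ in at least two coordinates, and that no follower starts at $p_j+2b$. This holds for almost every $x(0)$, and it ensures that $p$ is not hit at the first move.

Suppose $p$ is first hit by a move of $j$. The preceding move was by some $i\ne j$. Between the two moves only $z_j$ is nonzero, and $B_i(a_i+z_j)=p_i$. Here $a_i+z_j>0$, because $n\ge3$.

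The first-order condition $y/(y+p_i)^2=a_i$ has roots $a_i$ and $p_i^2/a_i$. So $z_j=(2p_i-1)/a_i$.

- If $i$ is a follower, then for large $k$ this value is below $-\bar p$. That contradicts $x_j\ge0$.
- If $i$ is the leader, then $x_j=p_j+2b>2$. This is not $j$'s initial output, and by Lemma 1 it is not a best response.

So $p$ is never hit, and Theorem 2 follows. ∎

## 7. The order of play matters

For identical agents, the dynamics converges under every order in which all agents move infinitely often [4]. For heterogeneous agents, no bound on the shares gives this.

**Proposition 8.** Let $0<\varepsilon<1/2$ and $B_1(0)=\alpha<\varepsilon/2$. There is a nondegenerate contest with linear costs and $\bar p=\varepsilon$ that has a nontrivial best-response cycle in which every agent moves.

*Proof.* Agent 1 has marginal cost $1-\varepsilon$. There are $m$ *small agents* with marginal cost $1-(1-\varepsilon)/m$, where $m$ is large.

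Choose a geometric sequence $\alpha=s_0<\dots<s_L=1-\varepsilon/2$ whose ratio is at most $\sqrt{1+\varepsilon/4}$. Add *entrants* $l=1,\dots,L$ with marginal costs $s_{l-1}/s_l^2$. Since $s_l^2/s_{l-1}<s_{l-1}+\varepsilon/4<1$, these costs exceed 1. By (1), the entrants are inactive and $\bar p=p_1=\varepsilon$.

Start with $x_1=\alpha$ and all other outputs $0$.

1. The entrants move in order. Entrant $l$ raises total output to $s_l$.
2. Agent 1 faces $1-\varepsilon/2-\alpha>1-\varepsilon$. She raises total output above 1, so her own output exceeds $\alpha+\varepsilon/2$.
3. Each small agent responds with $0$, since $m$ is large.
4. The entrants move in reverse order. Entrant $l$ faces more than $s_{l-1}+\varepsilon/2$ and responds with $0$.
5. Agent 1 faces $0$ and returns to $\alpha$. ∎

**What remains open.** The threshold $3/4$ is sharp for the class of all convex-cost contests, but particular contests with a larger share may still converge. I do not know whether nondegeneracy can be dropped for $1/2<\bar p\le3/4$, or whether the cost-independent bound of Theorem 3 extends to that range.
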